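\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ph}{\varphi}
\newcommand{\pb}{\overline{\varphi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cyclotomic matrices over real quadratic integer rings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, computer-free proof of Greaves's classification of
cyclotomic matrices over the real quadratic integer rings and over their
compositum. We show directly that every such matrix is a principal submatrix
of a symmetric matrix $M$ over the same ring with $M^2=4I$. The classification
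then follows from the orthogonality of the rows of $M$.
\end{abstract}

\section{Introduction}

A real symmetric matrix is \textbf{cyclotomic} if its characteristic polynomial
belongs to $\Z[x]$ and its eigenvalues lie in $[-2,2]$. Smith \cite{Smi} found
the graphs with cyclotomic adjacency matrices, and McKee and Smyth \cite{MS07}
used root systems to find all cyclotomic integer matrices. The Hermitian
analogue over imaginary quadratic integer rings was settled by Taylor
\cite{Tay} and Greaves \cite{GreEG}. One use of these lists is to prove cases of
Lehmer's conjecture on the Mahler measure \cite{MS12}.

Write $\cR$ for the compositum of the real quadratic integer rings, that is, the
subring of $\mathbb R$ that they generate. Greaves \cite{Gre} classified the
cyclotomic matrices over $\cR$, and McKee and Smyth \cite{MS20} later built on
his result to treat symmetrizable integer matrices. His proof, the only one we
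know of, has three parts. The rings $\Z[\sqrt3]$ and $\Z[(1+\sqrt5)/2]$ are
handled by computer enumeration. The ring $\Z[\sqrt2]$ is handled by the method
of \cite{GreEG}, with the details given in the thesis \cite{GreT}. Finally,
another computer search and the Perron--Frobenius theorem show that
irrationalities from different fields cannot occur together.

The maximal matrices in these classifications turn out to satisfy $M^2=4I$.
We prove this first, by one argument for all subrings of $\cR$. If a diagonal
entry of $4I-A^2$ is the square of a unit, then an explicit formula adds a row
and column to $A$ and lowers the rank of $4I-A^2$. A short null vector of $A$
does the same. When neither step is available, $A$ is so restricted that $M$ can
be written down. It remains to solve $M^2=4I$, where one irrational entry
determines the rows one after another. The proof uses no computer search,
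excluded subgraphs, root systems or Perron--Frobenius theory, and it does not
use the classification over $\Z$.

Several ingredients have precedents. The degree bound and the language of
weighted graphs come from the papers above, and treating the graphs with all
degrees equal to $4$ as a separate problem goes back to Taylor \cite{Tay}.
Lemma~\ref{lem:grow}(a) is in the spirit of the Gram vector arguments for
$2I\pm A$ in \cite{MS07,GreEG}. For Lemma~\ref{lem:grow}(b), compare the work of
Greaves and Stani\'c \cite{GS} on subgraphs of signed graphs with two
eigenvalues. The doubling \eqref{eq:double} is a standard construction (see, for
instance, \cite{Hua}), and arguing row by row is the usual approach to weighing
matrices of small weight \cite{CRS}.

Section~\ref{sec:prelim} fixes the terminology and lists the possible rows of a
cyclotomic matrix. Section~\ref{sec:results} contains the statements and
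Section~\ref{sec:proof} the proofs.

\section{Equivalence and degrees}\label{sec:prelim}

Let $K$ be the field of fractions of $\cR$, and put $\ph=(1+\sqrt5)/2$ and
$\pb=(1-\sqrt5)/2$. Thus $\ph+\pb=1$, $\ph\pb=-1$ and $\ph^2+\pb^2=3$.
Throughout, $R$ is a subring of $\cR$ containing $1$. Symmetric matrices $A$ and
$B$ are \textbf{equivalent} if $A=\pm\sigma(QBQ^\top)$ for a signed permutation
matrix $Q$ and some $\sigma\in\operatorname{Gal}(K/\Q)$. Negating row $v$ and
column $v$ is called \textbf{switching} at $v$.

We identify a symmetric matrix $A=(a_{uv})$ with a weighted graph, in which
$a_{vv}$ is the \textbf{charge} of $v$. Vertices $u$ and $v$ are
\textbf{neighbours} if $a_{uv}\ne0$; \emph{a charged vertex counts as its own
neighbour}. The matrix is \textbf{indecomposable} if the graph is connected, and
it \textbf{contains} its principal submatrices. An indecomposable cyclotomic
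$R$-matrix is \textbf{maximal} if no larger one contains it.

We write $e_v$ for the standard basis vectors and $r_v=Ae_v$ for the row of $v$.
The \textbf{degree} of $v$ is $|r_v|^2$. The \textbf{type} of a vector is the
unordered list of its nonzero entries, each taken up to sign.

Call an indecomposable symmetric $\cR$-matrix \textbf{admissible} if all its
Galois conjugates have their eigenvalues in $[-2,2]$. An indecomposable
cyclotomic $\cR$-matrix is admissible, since its conjugates share its
characteristic polynomial.

We use two classical theorems. By Kronecker's theorem \cite{Kro}, an algebraic
integer whose conjugates all lie in $[-2,2]$ equals $\zeta+\zeta^{-1}$ for a
root of unity $\zeta$. By Cauchy's interlacing theorem \cite{Fis}, if a real
symmetric matrix has eigenvalues $\lambda_1\leqslant\dots\leqslant\lambda_n$,
then after a vertex is deleted the $i$th eigenvalue lies in
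$[\lambda_i,\lambda_{i+1}]$.

\begin{lemma}\label{lem:rows}
Let $A$ be admissible. The type of each row is a sublist of one of
\begin{equation}\label{eq:types}
(2),\quad(\sqrt3,1),\quad(\sqrt2,\sqrt2),\quad(\sqrt2,1,1),\quad
(\ph,\pb,1),\quad(1,1,1,1).
\end{equation}
If $v$ has degree $4$, then $A^2e_v=4e_v$, so $r_v$ is orthogonal to every other
row.
\end{lemma}

\begin{proof}
The matrix $4I-A^2$ and its conjugates are positive semidefinite. Hence all
conjugates of a degree are at most $4$. Also, a zero on the diagonal of $4I-A^2$
lies in a zero column, which gives the last assertion.

By Kronecker's theorem, an entry of $A$ has the form $a=\zeta+\zeta^{-1}$, with
$\zeta$ of order $m$, say. As $a\in K$, the Galois group
$(\Z/m\Z)^\times/\{\pm1\}$ of $\Q(a)$ has exponent at most $2$, so
$j^2\equiv\pm1\pmod m$ for all $j$ prime to $m$. If $3\nmid m$, then $j=3$ shows
that $m$ divides $8$ or $10$. If $3\mid m$, then $-1$ is not a square modulo
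$m$, so every unit squares to $1$ and $m$ divides $24$. Therefore $a$ is, up to
sign, one of $0,1,\sqrt2,\sqrt3,\ph,\pb,2$, or else it is conjugate to
$\theta=(\sqrt2+\sqrt6)/2$.

To exclude the latter, let $\tau$ be the automorphism of $K$ that negates
$\sqrt2$ and fixes $\sqrt p$ for each odd prime $p$. The congruence
$\tau(x)\equiv x\pmod{2\sqrt2\,\cR}$ holds for every real quadratic integer $x$,
and hence for all $x\in\cR$. But
$(\theta-\tau(\theta))/(2\sqrt2)=(1+\sqrt3)/2$ is not an algebraic integer. So
the Galois-stable ring $\cR$ contains no conjugate of $\theta$.

The list \eqref{eq:types} now follows from the bound on a degree and its
conjugates, since $2<\ph^2<3$.
\end{proof}

A vertex of degree $4$ is called \textbf{full}; its row has exactly one of the
types \eqref{eq:types}. An indecomposable symmetric $\cR$-matrix $M$ is called
\textbf{full} if $M^2=4I$. Such a matrix is cyclotomic, because its eigenvalues
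are $\pm2$. It is also maximal, because a larger connected graph containing it
has a vertex of degree greater than $4$.

\section{Results}\label{sec:results}

We give the maximal graphs by their matrices, keeping the names that their
equivalence classes have in \cite{Gre}. For a symmetric matrix $W$ and numbers
$a,b,c$, put
\[
\widehat W=\begin{pmatrix}0&W\\W&0\end{pmatrix},\qquad
H(a,b)=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad
H(a,b,c)=\begin{pmatrix}a&b&c&0\\b&-a&0&c\\c&0&-a&-b\\0&c&-b&a\end{pmatrix}.
\]
The sporadic graphs with charges are
\begin{gather*}
S_2'=H(\sqrt3,1),\qquad S_2^\dagger=H(1,\sqrt3),\qquad
S_2^\ddagger=H(\sqrt2,\sqrt2),\\
S_4^{(1,\sqrt2)}=H(1,\sqrt2,1),\qquad S_4^{(3,\sqrt2)}=H(\sqrt2,1,1),\\
S_4^{(1,\ph)}=H(1,\ph,\pb),\qquad S_4^{(2,\ph)}=H(\ph,\pb,1),\qquad
S_3=\begin{pmatrix}\ph&\pb&1\\ \pb&1&\ph\\1&\ph&\pb\end{pmatrix},\\
S_4^{(2,\sqrt2)}=\begin{pmatrix}\sqrt2&0&-1&1\\0&-\sqrt2&1&1\\
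-1&1&0&\sqrt2\\1&1&\sqrt2&0\end{pmatrix},\qquad
S_4^{(3,\ph)}=\begin{pmatrix}\ph&\pb&1&0\\ \pb&0&1&\ph\\
1&1&-1&1\\0&\ph&1&\pb\end{pmatrix}.
\end{gather*}
The sporadic graphs without charges, $S_4^{(\sqrt3)}$, $S_8^\dagger$, $S_6$,
$S_8^{\dagger\dagger}$ and $S_8^\ddagger$, are the matrices $\widehat W$ with
$W$ equal, respectively, to
\begin{equation}\label{eq:five}
S_2',\quad S_4^{(3,\sqrt2)},\quad S_3,\quad S_4^{(2,\ph)},\quad S_4^{(3,\ph)}.
\end{equation}

For $n\geqslant3$, the graph $C_n$ has a vertex $o$, pairs of vertices $u_i,v_i$
for $1\leqslant i\leqslant(n-1)/2$, and a last vertex $o'$ when $n$ is even. Put
\begin{equation}\label{eq:pq}
q_0=\sqrt2\,e_o,\qquad p_i=e_{u_i}+e_{v_i},\qquad q_i=e_{u_i}-e_{v_i},
\end{equation}
and put $p_k=\sqrt2\,e_{o'}$ when $n=2k$. Then
\[
C_{2k}=\sum_{i=1}^k\bigl(q_{i-1}p_i^\top+p_iq_{i-1}^\top\bigr),\qquad
C_{2k+1}=\sum_{i=1}^k\bigl(q_{i-1}p_i^\top+p_iq_{i-1}^\top\bigr)+q_kq_k^\top .
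\]
The $p_i$ and $q_i$ form an orthogonal basis. The matrix $\frac12C_n$ exchanges
$q_{i-1}$ with $p_i$, and fixes $q_k$ when $n=2k+1$, so $C_n$ is full. The
sporadic graphs are also full, as their rows are orthogonal and of length $2$.

The next three statements are due to Greaves \cite[Section~3]{Gre}.

\begin{theorem}[Maximal cyclotomic matrices]\label{thm:class}
Every indecomposable cyclotomic $R$-matrix lies in a maximal one. Up to
equivalence, the maximal ones having an irrational entry are as follows.
\begin{itemize}
\item For $R=\Z[\sqrt2]$: $C_n$ $(n\geqslant3)$, $S_2^\ddagger$,
$S_4^{(1,\sqrt2)}$, $S_4^{(2,\sqrt2)}$, $S_4^{(3,\sqrt2)}$ and $S_8^\dagger$.
\item For $R=\Z[\ph]$: $S_3$, $S_4^{(1,\ph)}$, $S_4^{(2,\ph)}$,
$S_4^{(3,\ph)}$, $S_6$, $S_8^{\dagger\dagger}$ and $S_8^\ddagger$.
\item For $R=\Z[\sqrt3]$: $S_2'$, $S_2^\dagger$ and $S_4^{(\sqrt3)}$.
\end{itemize}
\end{theorem}

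\begin{theorem}[The compositum]\label{thm:comp}
The entries of an indecomposable cyclotomic $\cR$-matrix all lie in a single one
of the rings $\Z$, $\Z[\sqrt2]$, $\Z[\ph]$ and $\Z[\sqrt3]$.
\end{theorem}

\begin{corollary}\label{cor:seven}
Every admissible matrix of order greater than $6$ is cyclotomic.
\end{corollary}

The maximal matrices with only integer entries are listed in \cite{MS07}. That
list is quoted in \cite{Gre}; we neither use it nor reprove it. Our main step is
the following theorem, whose proof includes the case $R=\Z$.

\begin{theorem}[Completion]\label{thm:complete}
Every admissible $R$-matrix is contained in a full $R$-matrix.
\end{theorem}

\section{Applying orthogonality}\label{sec:proof}

\subsection{Enlarging a matrix}

For an admissible matrix $A$, let $\delta(A)$ be the rank of $4I-A^2$. This is
the number of eigenvalues of $A$ in the open interval $(-2,2)$.

\begin{lemma}\label{lem:grow}
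Let $A$ be an admissible $R$-matrix. Suppose that either
\begin{enumerate}
\item[(a)] some vertex $v$ has degree $4-\eta^2$, where $\eta$ is a unit of $R$; or
\item[(b)] $Ab=0$ for some vector $b$ over $R$ with $|b|^2\in\{2,4\}$.
\end{enumerate}
Then $A$ is contained in an admissible $R$-matrix $A'$ with
$\delta(A')<\delta(A)$.
\end{lemma}

\begin{proof}
(a) Put
\[
z=\eta^{-1}e_v,\qquad b=(4I-A^2)z,\qquad c=-z^\top Ab,\qquad
A'=\begin{pmatrix}A&b\\b^\top&c\end{pmatrix}.
\]
Then $z^\top b=1$. For $s=\pm1$, the vector $h=s(2I-sA)z$ satisfies
$(2I+sA)h=sb$ and $h^\top(2I+sA)h=2+sc$. Hence
\[
2I+sA'=\begin{pmatrix}I&h\end{pmatrix}^{\!\top}(2I+sA)
\begin{pmatrix}I&h\end{pmatrix}
\]
is positive semidefinite, of the same rank as $2I+sA$. So the eigenvalues of
$A'$ lie in $[-2,2]$, and the multiplicities of $2$ and $-2$ have each risen by
one. Thus $\delta(A')=\delta(A)-1$.

(b) According as $|b|^2$ is $4$ or $2$, put
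\[
A'=\begin{pmatrix}A&b\\b^\top&0\end{pmatrix}\qquad\text{or}\qquad
A'=\begin{pmatrix}A&b&b\\b^\top&1&-1\\b^\top&-1&1\end{pmatrix}.
\]
The space spanned by $b$ and the new basis vectors is invariant under $A'$, and
$(A')^2=4I$ on it. On its orthogonal complement $A'$ agrees with $A$. So one
eigenvalue $0$ has been replaced by eigenvalues $\pm2$.

In both cases $A'$ is indecomposable, since $b\ne0$. The same calculations apply
to each Galois conjugate, so $A'$ is admissible.
\end{proof}

We also need \textbf{doubling}. Let $A$ be symmetric and let $B$ be symmetric or
skew-symmetric, with $AB=\varepsilon BA$ for some $\varepsilon=\pm1$. Then
\begin{equation}\label{eq:double}
A^2+BB^\top=tI\quad\Longrightarrow\quad
\begin{pmatrix}A&B\\B^\top&-\varepsilon A\end{pmatrix}^2=tI .
\end{equation}
If $t=4$ and $A$ is connected, then the component of the doubled matrix that
contains $A$ is full.

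\subsection{Completion}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Among the admissible $R$-matrices containing the given one, choose $A$ with
$\delta(A)$ least. Then neither (a) nor (b) of Lemma~\ref{lem:grow} holds. It
suffices to find a full $R$-matrix containing $A$. In doing so we may switch and
negate $A$, and we may assume that not all its vertices are full.

Rows of type $(\sqrt3)$, $(\sqrt2,1)$, $(\ph,\pb)$ or $(1,1,1)$ give degree
$4-1$, and rows of type $(\ph,1)$ or $(\pb,1)$ give degree $4-\pb^2$ or
$4-\ph^2$. As (a) fails, none of these occurs. By Lemma~\ref{lem:rows}, every
vertex that is not full is therefore \textbf{thin}, meaning that its row is zero
or has type
\[
(1),\quad(1,1),\quad(\sqrt2),\quad(\ph)\quad\text{or}\quad(\pb).
\]

\medskip\noindent\textbf{Case 1.} \emph{Every vertex is thin.}

If $A$ has an irrational entry $a$, then it is a single vertex or a single
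uncharged edge, and $A^2=a^2I$. For $a=\pm\sqrt2$, double with $B=aI$. Otherwise
$a$ is a unit with $a^2+1+a^{-2}=4$, and we double twice, with $B=I$ and then
with $B=a^{-1}I$.

If all nonzero entries are $\pm1$, then $A$ is an uncharged cycle, or a path
whose charges (if any) are at its ends. A cycle is $P+P^\top$ for a signed
permutation matrix $P$, and we double with $B=P-P^\top$. For a path, attach new
end vertices of charge $1$, by edges of weight $1$, until every vertex has two
neighbours. Along the resulting path, assign the first charge, the successive
edges and the last charge alternately to two matrices $P$ and $Q$. These are
symmetric signed permutation matrices, the path is $P+Q$, and we double with
$B=P-Q$.

\medskip\noindent\textbf{Case 2.} \emph{There are both full and thin vertices.}

By connectedness, some full vertex $w$ has a thin neighbour. Let
$u_1,\dots,u_k$ be all its thin neighbours, switched so that
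$a_i=a_{wu_i}>0$. Then
\[
r_{u_i}=a_ie_w+y_i,
\]
where either $y_i=0$, or $a_i=1$ and $y_i=\pm e_{v_i}$ for a vertex $v_i\ne w$.

Let $i\ne j$. If $y_i=y_j\ne0$, then $b=e_{u_i}-e_{u_j}$ satisfies (b). If
$y_i=-y_j\ne0$, then $b=r_w-2e_{u_i}-2e_{u_j}$ satisfies (b), because
$Ar_w=4e_w$ and $b$ differs from $r_w$ only in two signs. Hence the $y_i$ are
pairwise orthogonal. Now take the inner product of $4e_w=\sum_ua_{wu}r_u$ with
$r_{u_i}$. The full vertices $u$ contribute nothing, by Lemma~\ref{lem:rows},
and after dividing by $a_i$ we obtain
\[
4=a_1^2+\dots+a_k^2+|y_i|^2\qquad(1\leqslant i\leqslant k).
\]
In particular, the $y_i$ are all zero or all nonzero.

If they are all zero, then $A$ is an uncharged star with centre $w$. Up to
switching, its vector of weights is $(\sqrt2,\sqrt2)$, $(\sqrt2,1,1)$,
$(\ph,\pb,1)$ or $(1,1,1,1)$. The respective vector $(\sqrt2,-\sqrt2)$,
$(\sqrt2,-1,-1)$, $(\pb,1,\ph)$ or $(1,1,-1,-1)$ on the leaves then satisfies
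(b), a contradiction.

So the $y_i$ are all nonzero, each $a_i$ is $1$, and $k=3$. The vertex $w$ has
exactly one more neighbour $f$, which is full and may equal $w$. Negating $A$
and switching at the $u_i$ if necessary, we take $a_{wf}=-1$. Since $r_f$ has
length $2$ and is orthogonal to each $r_{u_i}$,
\begin{equation}\label{eq:wf}
r_w=-e_f+e_{u_1}+e_{u_2}+e_{u_3},\qquad r_f=-e_w+y_1+y_2+y_3 .
\end{equation}

We claim that $u_i$ and $f$ are the only neighbours of $v_i$. Suppose that $x$
is another. The $v_j$ are distinct, so $x$ is none of the $u_j$, and hence is
not a neighbour of $w$. Thus $\ip{r_x}{r_{u_i}}\ne0$, so $x$ is thin.
Orthogonality to $r_f$ now forces $r_x=\pm(y_i-y_j)$ for some $j\ne i$, which
gives a null vector $e_{u_i}-e_{u_j}\mp e_x$ of $A$. The row of $v_i$ has three
entries $\pm1$, so $v_i$ is full and has a fourth neighbour $x'$. In the same
way, $x'$ gives a null vector $e_{u_i}-e_{u_{j'}}\mp e_{x'}$. The difference of
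these two null vectors satisfies (b). This contradiction proves the claim.

It follows that the $v_i$ are thin, and that $A$ has no vertices besides
$w,f,u_i,v_i$. For a symmetric $3\times3$ permutation matrix $\Pi$, put
\[
W_\Pi=\begin{pmatrix}-1&\mathbf 1^\top\\ \mathbf 1&\Pi\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&0&0\\0&0&1&-1\\0&-1&0&1\\0&1&-1&0\end{pmatrix},
\]
where $\mathbf 1=(1,1,1)^\top$. Then $W_\Pi^2+BB^\top=4I$ and
$W_\Pi B=(\det\Pi)BW_\Pi$.

If $f=w$, then \eqref{eq:wf} shows that the $y_i$ are the $e_{u_i}$ in some
order. So $A=W_\Pi$ for some $\Pi$, and we double with $B$. If $f\ne w$, then
the eight vertices are distinct: the only full neighbour of each of
$f,u_1,u_2,u_3$ is $w$, while that of each of $w,v_1,v_2,v_3$ is $f$. After
switching at the $v_i$ as needed, $A=\widehat{W_I}$, and we double with
$B\oplus B$.
\end{proof}

\subsection{Full matrices with an irrational entry}

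In this subsection $M$ is a full matrix with an irrational entry. It has no
entry $\pm2$, since such a charge or edge would be a whole component. By
Lemma~\ref{lem:rows} and the linear independence of $1,\sqrt2,\sqrt3,\sqrt5$
over $\Q$, the only ways to write $2$, $2\sqrt2$ and $\sqrt2$ as sums of two
entries of $\pm M$ are
\begin{equation}\label{eq:sums}
2=1+1,\qquad 2\sqrt2=\sqrt2+\sqrt2,\qquad \sqrt2=\sqrt2+0 .
\end{equation}

\begin{proposition}\label{pro:ladder}
If $M$ has a row of type $(\sqrt2,\sqrt2)$, then $M$ is equivalent to
$S_2^\ddagger$ or to some $C_n$.
\end{proposition}

\begin{proof}
Let $r_o$ be such a row. If $o$ is charged, we may take $r_o=\sqrt2(e_o+e_u)$.
Then $Mr_o=4e_o$ gives $r_u=\sqrt2(e_o-e_u)$, and $M=S_2^\ddagger$.

Otherwise, after switching, $Mq_0=2p_1$ in the notation \eqref{eq:pq}. Suppose
that we have found distinct vertices $o,u_1,v_1,\dots,u_i,v_i$ with
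$Mq_{j-1}=2p_j$, and hence $Mp_j=2q_{j-1}$, for $1\leqslant j\leqslant i$. Put
$x=\frac12Mq_i$, so that
\[
r_{u_i}=q_{i-1}+x,\qquad r_{v_i}=q_{i-1}-x .
\]
By \eqref{eq:sums}, $x$ vanishes on the support of $q_{i-1}$. Hence $x$ has type
$(\sqrt2)$ or $(1,1)$. The span of $q_0,p_1,\dots,q_{i-1},p_i$ is invariant
under $M$ and orthogonal to $q_i$, so it is orthogonal to $x$. Thus the
restriction of $x$ to the vertices already found is a multiple of $q_i$. After
switching at new vertices, there are three possibilities:
\[
x=\pm q_i,\qquad x=\sqrt2\,e_{o'},\qquad x=e_{u_{i+1}}+e_{v_{i+1}},
\]
where $o'$, $u_{i+1}$ and $v_{i+1}$ are new. In the third we continue with
$i+1$. Eventually one of the first two occurs, and then by connectedness we have
found every vertex. The second gives $C_{2i+2}$. The first gives $C_{2i+1}$,
since the sign can be reversed by negating $M$ and switching at $u_j$ and $v_j$
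for all odd $j$.
\end{proof}

\begin{proposition}\label{pro:sporadic}
If $M$ has no row of type $(\sqrt2,\sqrt2)$, then $M$ is equivalent to one of
the sporadic graphs of Section~\ref{sec:results}.
\end{proposition}

\begin{proof}
At first we disregard symmetry, and permute and negate rows and columns
independently. Write $\rho_1,\rho_2,\dots$ for the rows of the resulting matrix
$(m_{ij})$, omitting final zeros. The rows remain orthogonal, and so do the
columns, which gives
\begin{equation}\label{eq:col}
\sum_i m_{ij}\rho_i=4e_j^\top\qquad\text{for each column } j.
\end{equation}
Thus the last row meeting a column is determined by the others. By
\eqref{eq:types}, we can arrange that the first row and the first column are
both $(\sqrt3,1)$, both $(\sqrt2,1,1)$, or both $(\ph,\pb,1)$.

If $\rho_1=(\sqrt3,1)$, then column~1 gives $\rho_2=(1,-\sqrt3)$. These are the
rows of $S_2'$.

If $\rho_1=(\sqrt2,1,1)$, then column~1 gives
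$\rho_2+\rho_3=(2,-\sqrt2,-\sqrt2)$. By \eqref{eq:sums} and \eqref{eq:types}, we
may take $\rho_2=(1,-\sqrt2,0,1)$ and $\rho_3=(1,0,-\sqrt2,-1)$. Column~2 has
one more nonzero entry, which we take to be $m_{42}=1$, and \eqref{eq:col} gives
$\rho_4=(0,1,-1,\sqrt2)$. These are the rows of $S_4^{(3,\sqrt2)}$.

If $\rho_1=(\ph,\pb,1)$, then $\rho_2$ begins $(\pb,x,y)$ with
$x,y\in\{0,\pm1,\pm\ph\}$, and orthogonality to $\rho_1$ says that $\pb x+y=1$.
So $(x,y)$ is $(1,\ph)$, $(-\ph,0)$ or $(0,1)$. We put the remaining nonzero
entry of $\rho_2$, if there is one, in column~4 and make it positive. Then
column~1 gives $\rho_3$, and column~2, unless it is already complete, gives
$\rho_4$:
\[
\begin{array}{ccc|c}
\rho_2&\rho_3&\rho_4&\text{matrix}\\ \hline
(\pb,1,\ph)&(1,\ph,\pb)&&S_3\\
(\pb,-\ph,0,1)&(1,0,-\ph,-\pb)&(0,1,-\pb,\ph)&S_4^{(2,\ph)}\\
(\pb,0,1,\ph)&(1,1,-1,1)&(0,\ph,1,\pb)&S_4^{(3,\ph)}
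\end{array}
\]

In every case we have found one of the five matrices $W$ in \eqref{eq:five}. Let
$X$ and $Y$ be the sets of vertices of $M$ that index its rows and its columns.
These rows and columns already have length $2$, so all neighbours of $X$ lie in
$Y$, and all neighbours of $Y$ lie in $X$. Both $X\cup Y$ and $X\cap Y$ are
therefore unions of components. If $X\cap Y$ is empty, then $M$ is equivalent to
$\widehat W$, an uncharged sporadic graph. Otherwise $X=Y$ is the whole vertex
set, and $M$ arises from $W$ by permuting and negating rows and columns.

In this last case, the matrix $|M|$ of absolute values determines $M$ up to
equivalence. Indeed, we chose the order of the rows and columns above by looking
only at absolute values. So a full matrix $M'$ with $|M'|=|M|$ equals $SMT$ for
diagonal sign matrices $S=\operatorname{diag}(s_u)$ and
$T=\operatorname{diag}(t_u)$. Symmetry gives $s_ut_u=s_vt_v$ for all neighbours
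$u,v$. Hence $T=\pm S$ and $M'=\pm SMS$. It remains to find $|M|$ up to
relabelling.

For $W=S_2'$, clearly $|M|$ is $|S_2'|$ or $|S_2^\dagger|$.

For $W=S_3$, the matrix $|M|$ is a symmetric Latin square of order $3$. Each
symbol occurs an odd number of times, so it occurs on the diagonal, and the
diagonal determines the square. Hence $|M|=|S_3|$. For $W=S_4^{(3,\ph)}$, we
delete the one vertex whose row has no zero, and the same argument gives
$|M|=|S_4^{(3,\ph)}|$.

Finally, let $W=H(a,b,1)$, where $(a,b)$ is $(\sqrt2,1)$ or $(\ph,\pb)$. Then
$|W|$ is a combination, with coefficients $a,|b|,1,0$, of the permutation
matrices of the Klein four-group $V$. As $V$ is normal in the symmetric group,
$|M|$ is such a combination over a coset of $V$. By symmetry, the permutations
carrying $a$ and $0$ have order at most $2$. So the coset is $V$ or, after
relabelling, $\{(34),(12),(1324),(1423)\}$ with $(34)$ carrying $a$. In the
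latter case the two $4$-cycles are mutually inverse, so $|b|=1$ and
$|M|=|S_4^{(2,\sqrt2)}|$.

If the coset is $V$, then $|M|$ has constant diagonal. This constant determines
$|M|$, since relabelling permutes the three involutions in $V$ arbitrarily. The
constant is not $0$: otherwise each vertex would lie on three triangles, each of
weight $\pm ab$, and the diagonal of $M^3=4M$ could not vanish. For $a=\sqrt2$,
the constants $1$ and $\sqrt2$ give $S_4^{(1,\sqrt2)}$ and $S_4^{(3,\sqrt2)}$.
For $a=\ph$, the constants $1$, $\ph$ and $|\pb|$ give $S_4^{(1,\ph)}$,
$S_4^{(2,\ph)}$ and the Galois conjugate of $S_4^{(2,\ph)}$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:comp}]
Let $A$ be an indecomposable cyclotomic $R$-matrix. By
Theorem~\ref{thm:complete}, it lies in a full $R$-matrix $M$, and full matrices
are cyclotomic and maximal. In particular, $A$ is maximal if and only if it is
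full. By Propositions~\ref{pro:ladder} and~\ref{pro:sporadic}, the full matrices
with an irrational entry are, up to equivalence, exactly those of
Section~\ref{sec:results}. Sorting them by their entries gives the three lists.
Taking $R=\cR$, we see that $M$, and hence $A$, is a matrix over $\Z$,
$\Z[\sqrt2]$, $\Z[\ph]$ or $\Z[\sqrt3]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seven}]
Let $A$ be admissible of order at least $7$, and let $M$ be a full matrix
containing it. We may assume that $A\ne M$ and that $M$ is one of the matrices
of Section~\ref{sec:results}.

If $M=C_n$, then replacing $\sqrt2$ by $-\sqrt2$ has the same effect as
switching at $o$ and, for even $n$, at $o'$. So $A$ is similar to its Galois
conjugate and, as in \cite{Gre}, its characteristic polynomial lies in $\Z[x]$.

Otherwise $M$ is uncharged of order $8$, with eigenvalues $2$ and $-2$ four
times each, and $A$ has order $7$. By interlacing, $A$ has the eigenvalues $2$
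and $-2$ at least three times each. Its trace is zero, so the remaining
eigenvalue is $0$.
\end{proof}

\end{document}
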